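\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{\textbf{The forecasting horizon of analytic chaos is a power of the sample size}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time for which a real analytic chaotic system in dimension $q$ can be forecast from $n$ exact observations of one orbit is shown to be $n^{1/q+o(1)}$. This horizon is attained by a linear reservoir with a polynomial readout, trained by ridge regression and run in closed loop. It cannot be improved, because an arbitrarily close analytic system generates the same data and a different future. The law is exponentially longer than the logarithmic horizons of analogue and local methods, and its exponent does not involve the fractal dimension of the attractor. It holds under a nondegeneracy condition satisfied by every ergodic measure of positive entropy in the plane and, for almost every sampling step, by the Lorenz attractor. No mixing is assumed. The main tool is a quantitative unique continuation theorem for analytic functions along a chaotic orbit.
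\end{abstract}

\textbf{Key Words:} forecasting, reservoir computing, valid prediction time, causal chain, nonuniform hyperbolicity, zero estimate, Lelong number.

\section{Introduction}

{\it Reservoir computing} forecasts a chaotic time series by learning a one-step predictor and feeding its outputs back as inputs \cite{JH,Pathak,NGRC}. Grigoryeva, Louw, and Ortega \cite{GLO}, after related work of Berry and Das \cite{BD}, bound the error of this scheme by the one-step error times an exponential in the horizon. Their analysis takes the trained network as given, and its constants depend on that network. The basic question therefore remains: {\it how far ahead can a chaotic system be forecast from $n$ observations?}

This paper answers the question for nondegenerate real analytic systems. The main result (Theorem~\ref{main}) says that, in a phase space of dimension $q$, the optimal horizon is
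\begin{equation}\label{law}
T_n=n^{1/q+o(1)}.
\end{equation}
For the H\'enon map this is $n^{1/2+o(1)}$, and for the sampled Lorenz flow it is $n^{1/3+o(1)}$.

The usual expectation is a horizon of order $\log n$. The error estimates that Farmer and Sidorowich \cite{FS} proposed for local approximation decay like a power of $n$ set by the fractal dimension of the attractor, and the same scaling has been found for forecasts that copy from their context \cite{ZG}. Viswanath, Liang, and Serkh \cite{VLS} deduce from recurrence theorems a limit of $\log n$ divided by the entropy for prediction from the history of a signal alone. On the other hand, Sch\"otz and Boers \cite{SB} obtain far longer forecasts numerically, by high-degree polynomial regression on precise data.

The closest rigorous work known to us is that of Shumaylov et al.\ \cite{Shum}. They prove that a complete trajectory determines an analytic system under a geometric condition on the attractor, which the Lorenz system satisfies. That is a uniqueness theorem. A rate is harder to get, because a forecast of length $T$ needs precision $e^{-cT}$, and at that precision each data point determines about $T$ of its successors. Discarding dependent points loses a factor $T$ and gives the wrong exponent. The main features of our results are the following.

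\begin{itemize}
\item The horizon \eqref{law} is attained by {\it every} readout that fits the data and has moderate analytic norm. Ridge regression produces one. Nothing is required of the Lyapunov exponents of the trained system.
\item The matching upper bound applies to all forecasting methods, iterated or direct.
\item The attractor may be arbitrarily thin. Remez inequalities based on size alone require dimension greater than $q-1$ \cite{BB}. Here the dynamics replaces that requirement.
\item With no hyperbolicity or nondegeneracy at all, the horizon is still at least $n^{1/(q+1)-o(1)}$.
\end{itemize}

\paragraph{Outline of the paper.} Section~\ref{prelim} gives the setting and the classical results that we use. Section~\ref{fore} proves the unique continuation theorem (Theorem~\ref{zero}) and derives both halves of Theorem~\ref{main} from it. Section~\ref{examples} checks the hypotheses in examples.

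\section{Preliminaries}\label{prelim}

The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line.

\paragraph{The data generating process.} Let $M\subset\R^q$ be open, $q\geq2$, and let $\phi:M\to\R^q$ be a real analytic diffeomorphism onto its image. Let $\mu$ be an ergodic invariant probability measure with compact support $A\subset M$, and let $\omega:M\to\R^d$ be analytic. For $m\in A$ and $t\in\mathbb Z$ put
\[
m_t=\phi^t(m),\qquad {\bf y}_t=\omega(m_t),\qquad S(m)=({\bf y}_0,{\bf y}_{-1},\dots,{\bf y}_{-L+1}).
\]
We use two conditions on the observations.
\begin{description}
\item[(O1)] They form an analytic causal chain of memory $L$: there is a map $H$, analytic near $S(A)$, with $\omega\circ\phi=H\circ S$ on $A$.
\item[(O2)] They see the instability: $D\omega$ is nonzero on the unstable Oseledets space $E^u$ on a set of positive measure.
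\end{description}
For a chaotic system, both hold if $S$ is injective on $A$ and an immersion at each point of $A$. Indeed, $S$ then embeds a neighborhood of $A$, and $H$ is $\omega\circ\phi\circ S^{-1}$ composed with the nearest-point projection. This covers observation of the full state and delay embeddings \cite{Takens,SYC}.

\begin{definition}\label{nondeg}
The system is nondegenerate if $\mu$ has positive entropy, its conditional measures on stable and unstable manifolds give no mass to proper analytic subsets of open pieces of those manifolds, and one of the following holds.
\begin{description}
\item[(D)] No Lyapunov exponent of $\mu$ is zero.
\item[(F)] $\phi=\varphi^\tau$ is the time-$\tau$ map of an analytic flow, $\mu$ is an ergodic SRB measure of the flow whose zero exponent is simple, and $\tau>0$ lies outside a Lebesgue null set determined by the flow and $\mu$.
\end{description}
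\end{definition}

SRB means that the unstable conditional measures are absolutely continuous. The null set in (F) consists of the countably many $\tau$ for which $\varphi^\tau$ is not ergodic and of a set specified in Step 5 below. The condition on analytic subsets is automatic for absolutely continuous conditional measures. It is also automatic on one-dimensional manifolds, since positive entropy makes the conditional measures nonatomic \cite{LY}.

\paragraph{Invariant manifolds.} Write $B(z,r)$ for a complex ball and $B_r=B(0,r)$. Given $\varepsilon>0$, there are a measurable partition $\xi$ subordinate to the unstable manifolds, a union $\Gamma$ of its atoms with $\mu(\Gamma)>1-\varepsilon$, and positive constants $\chi,\Lambda,k_0$ with the following properties.
\begin{description}
\item[(P1)] The partitions $\phi^{-k}\xi$ increase to the partition into points. Each atom $a\subset\Gamma$ satisfies $\operatorname{diam}\phi^{-k}(a)\leq e^{-\chi k}$ for $k\geq k_0$.
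\item[(P2)] For the atoms $a\subset\Gamma$ there are uniformly bi-Lipschitz holomorphic embeddings $\Theta_a:B_3\subset\C^{\dim E^u}\to\C^q$, measurable in $a$, with images of diameter less than $\varepsilon$. The real points are mapped onto a piece of unstable manifold, and $a\subset\Theta_a(B_{1/10})$. Put $z(x)=\Theta_{\xi(x)}^{-1}(x)$. If $x,\phi^kx\in\Gamma$ and $k\geq k_0$, then $\psi=\Theta_{\xi(x)}^{-1}\circ\phi^{-k}\circ\Theta_{\xi(\phi^kx)}$ is holomorphic on $B_2$ and
\begin{equation}\label{nest}
B(z(x),e^{-\Lambda k})\subset\psi(B_{1/4})\subset\psi(B_2)\subset B(z(x),e^{-\chi k})\subset B_{1/4}.
\end{equation}
\end{description}
The discs are Pesin's local unstable manifolds \cite{BP} for the holomorphic extension of $\phi$, over a set on which his estimates are uniform. They are holomorphic because the graph transform preserves holomorphic graphs. The partition is $\phi^{-j}\xi_0$, where $\xi_0$ is that of Ledrappier and Strelcyn \cite{LS,LY} and $j$ is large. We write $\mu_a$ for the conditional measure on $a$. The same statements for $\phi^{-1}$ describe the stable manifolds.

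In case (F) we also use Pesin boxes and the absolute continuity of the stable holonomy \cite{BP}.
\begin{description}
\item[(P3)] Almost all of $A$ is covered by countably many compact sets $\Delta$, independent of $\tau$, whose local stable and unstable discs have uniform size and uniform exponential contraction. Let $\widehat\Delta$ be the union of the unstable discs. For $x\in\widehat\Delta$ and $\zeta\in\Delta$, the disc through $x$ meets $\varphi^\theta W^s_{\rm loc}(\zeta)$ for exactly one small $\theta=\theta(x,\zeta)$, in one point $[x,\zeta]$. If $|s|\leq c$ and $\varphi^sx\in\widehat\Delta$, then $\theta(\varphi^sx,\zeta)=\theta(x,\zeta)+s$. There is a finite measure $\lambda$ on $\Delta$ whose image under $\zeta\mapsto[x,\zeta]$ dominates the volume of the disc through $x$, restricted to $\Delta$.
\end{description}

\paragraph{Complex analysis.} Let $v\not\equiv-\infty$ be plurisubharmonic and bounded above on $B_2$. For $z\in B_{1/10}$ and $t\geq0$, set
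\[
s_v(z,t)=\sup_{B(z,e^{-t})}v,\qquad \ell_v(z,t)=s_v(z,t)-s_v(z,t+1),\qquad N(v)=\sup_{B_2}v-\sup_{B_{1/4}}v.
\]
When $v=\log|f|$, the number $N(v)$ plays the role of a degree of $f$. The following facts are classical \cite{Hor}.
\begin{description}
\item[(C1)] $s_v$ is convex in $t$. Hence $\ell_v(z,t)\leq N(v)$ decreases, as $t\to\infty$, to the Lelong number of $v$ at $z$. The set where this number is positive is a countable union of proper analytic sets \cite{Siu}.
\item[(C2)] A sequence with $\sup_{B_2}v_i=0$ and $N(v_i)=1$ has a subsequence that converges in $L^1_{\rm loc}$ to a plurisubharmonic $v\not\equiv-\infty$. Along it, $s_{v_i}\to s_v$ pointwise, by Hartogs' lemma.
\item[(C3)] Let $U$ be open and connected, $U'\subset U$ open and nonempty, and $K\subset U$ compact. Then $\sup_K|g|\leq(\sup_{U'}|g|)^c$ for all holomorphic $g$ on $U$ with $|g|\leq1$.
\item[(C4)] A function holomorphic near a compact subset of $\R^N$ is within $Ce^{-cp}$ of a polynomial of degree $p$ on a fixed complex neighborhood of that set \cite{Siciak}.
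\end{description}

\section{Forecasting analytic causal chains with reservoirs}\label{fore}

\subsection{Analytic functions along a chaotic orbit}

The error of a trained readout is an analytic function that is small on the data. The next theorem shows that it is then small everywhere.

\begin{theorem}\label{zero}
Suppose that the system is nondegenerate. Let $U\subset\C^q$ be open and connected, let $K\subset U$ be compact, and let $\delta,\eta>0$. For $\mu$-almost every $m$ and all large $n$, the following holds. If $g$ is holomorphic on $U$, $|g|\leq1$, and at least $\eta n$ times $|t|\leq n$ satisfy
\[
m_t\in U\quad\text{and}\quad|g(m_t)|\leq\exp(-n^{1/q}),
\]
then $\sup_K|g|\leq\exp(-n^{1/q-\delta})$.
\end{theorem}

\begin{remark}\normalfont
A polynomial of degree $p$ can be made to vanish at any $cp^q$ points. The proof shows that it cannot nearly vanish along a much longer orbit. This is a metric counterpart of the zero estimates of transcendence theory \cite{MW}. The idea that a local degree drops at most places as the scale decreases is familiar from the propagation of smallness \cite{LM}. Here the change of scale is made by the dynamics.
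\end{remark}

We need three preparatory results.

\begin{lemma}\label{lelong}
Let $\nu$ be a probability measure on $B_{1/10}$ that gives no mass to proper analytic subsets of $B_2$. Let $\kappa_\nu(t)$ be the least constant such that $\int\ell_v(z,t)\,d\nu(z)\leq\kappa_\nu(t)N(v)$ for all $v$. Then $\kappa_\nu(t)\to0$ as $t\to\infty$.
\end{lemma}

\noindent{\bf Proof.} Otherwise there are $v_i$ with $\sup_{B_2}v_i=0$, $N(v_i)=1$, and $\int\ell_{v_i}(z,i)\,d\nu\geq c$. Let $v$ be a limit as in (C2). Monotonicity in $t$ and bounded convergence give $\int\ell_v(z,t)\,d\nu\geq c$ for every $t$. The Lelong number of $v$ is then positive on a set of positive $\nu$-measure, which contradicts (C1). \quad$\blacksquare$

\begin{proposition}\label{leaf}
For a nondegenerate system and small $\varepsilon>0$, one can choose $\Gamma$ and a set $G^u\subset\Gamma$ with $\mu(G^u)>1-\varepsilon$ such that the following holds for every $D>0$ and all large integers $k$. For each atom $a\subset\Gamma$ and each bounded holomorphic $f\not\equiv0$ on $B_2$, there is a $\phi^{-k}\xi$-measurable set $Z\subset a$ with
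\[
\mu_a(Z)\leq N(\log|f|)\,k^{-D}
\]
and $\|\nabla f(z(x))\|\leq5e^{\Lambda k}|f(z(x))|$ for all $x\in(a\cap G^u)\setminus Z$.
\end{proposition}

\noindent{\bf Proof.} By Lemma~\ref{lelong} and Egorov's theorem, we may shrink $\Gamma$ slightly so that $\kappa_{z_*\mu_a}(t)\leq\kappa(t)\to0$ for all $a\subset\Gamma$. Call $j$ a {\it return} of $x$ if $\phi^jx\in\Gamma$. Let $W_i$ be the set of integers in $(4^i,2\cdot4^i]$. Let $I_i(x)$ be the indicator of the event that returns fill at least half of each of $W_{i_0},\dots,W_i$, with $I_{i_0-1}=1$. Put $G^u=\{x\in\Gamma:I_i(x)=1\text{ for all }i\}$. By Birkhoff's theorem we can fix $i_0$ with $\mu(G^u)>1-\varepsilon$ and $4^{i_0}\geq2k_0$.

Let $x\in a$. For a return $j\geq k_0$ put $f_j=f\circ\psi$, with $\psi$ the map in (P2) for time $j$, and put $f_0=f$. Write $v_j=\log|f_j|$ and $z_j=z(\phi^jx)$. The function $f_j$ depends only on the atom of $\phi^{-j}\xi$ that contains $x$. Set
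\[
\overline N_i=4^{-i}\sum_{\text{returns }j\in W_i}N(v_j).
\]

Let $j$ be $0$ or a return in $W_{i-1}$ with $i>i_0$. If $l<l'$ are returns in $W_i$ with $l'-l\geq k_0$, then $\sup_{B_2}v_{l'}\leq\sup_{B_{1/4}}v_l$ by \eqref{nest}. The sum of $N(v_l)$ over the returns in one residue class modulo $k_0$ therefore telescopes. Since $4^i/2\leq l-j\leq2\cdot4^i$, \eqref{nest} bounds it by
$s_{v_j}(z_j,\chi4^i/2)-s_{v_j}(z_j,2\Lambda4^i)$. By (C1),
\begin{equation}\label{tele}
\overline N_i\leq C\,\ell_{v_j}(z_j,\chi4^i/2),
\end{equation}
with $C$ independent of $i$. In particular $\overline N_{i_0}\leq CN(v_0)$.

Apply \eqref{tele} with $i+1$ in place of $i$ and average over the returns in $W_i$:
\[
I_i\overline N_{i+1}\leq2C\,I_{i-1}4^{-i}\sum_{\text{returns }j\in W_i}\ell_{v_j}(z_j,2\chi4^i).
\]
Condition the $j$th term on $\phi^{-j}\xi$. This fixes $I_{i-1}$, whether $j$ is a return, and $v_j$, while $z_j$ has law $z_*\mu_{\xi(\phi^jx)}$. Hence
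\[
\int I_i\overline N_{i+1}\,d\mu_a\leq2C\kappa(2\chi4^i)\int I_{i-1}\overline N_i\,d\mu_a .
\]
The factor tends to zero. So $\int I_{i-1}\overline N_i\,d\mu_a$ is at most $N(v_0)$ times a sequence that decays faster than every power of $4^{-i}$.

Take the largest $i$ with $2\cdot4^i\leq k$, and let $Z=\{x\in a:I_i=1,\ \overline N_i>1/4\}$. Markov's inequality gives the bound on $\mu_a(Z)$. If $x\in(a\cap G^u)\setminus Z$, some return $j\leq k$ has $N(v_j)\leq1/2$. Put $b=\sup_{B_2}|f_j|$. Then $\sup_{B_{1/4}}|f_j|\geq0.6\,b$, while Schwarz's lemma gives $|f_j-f_j(z_j)|\leq0.4\,b$ on $B_{1/4}$. Thus $b\leq5|f_j(z_j)|=5|f(z(x))|$. By \eqref{nest}, $|f|\leq b$ on $B(z(x),e^{-\Lambda k})$, and Cauchy's estimate concludes the proof. \quad$\blacksquare$

\begin{lemma}\label{mart}
Let $Z$ be $\phi^{-l}\xi$-measurable and let $s>0$. Outside a set of measure at most $le^{-s}$,
\[
\sum_{|t|\leq n}{\bf 1}_Z(m_t)\leq2\sum_{|t|\leq n}\mu(Z\mid\xi)(m_t)+ls.
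\]
\end{lemma}

\noindent{\bf Proof.} Put $b=\mu(Z\mid\xi)$. The conditional expectation of $\exp{\bf 1}_Z(m_t)$ given $\phi^{-t}\xi$ is $1+(e-1)b(m_t)\leq e^{2b(m_t)}$. Along each residue class modulo $l$, the exponentials of the partial sums of $({\bf 1}_Z-2b)(m_t)$ therefore form a supermartingale. Apply Markov's inequality to each class. \quad$\blacksquare$

\medskip

\noindent{\bf Proof of the theorem.} We may assume $\delta<1/q$. Set
\[
p=\lfloor n^{1/q-\delta/2}\rfloor,\qquad k=\lceil n^{\delta/10}\rceil,\qquad R=e^{k^2},
\]
so that $p^qk^5=o(n)$. Call $w\in\R^q$ {\it $R$-regular} for a nonzero real polynomial $P$ if $|\partial^\alpha P(w)|\leq R^{|\alpha|}|P(w)|$ for all $\alpha$.

\medskip
\noindent{\it Step 1. Reduction to polynomials.} A {\it chart} is a biholomorphism $\pi$ from an open subset of $U$ onto the polydisc of radius $4$ that preserves real points. In case (F) we require that it carry the vector field to a constant multiple of $\partial_q$. Put $V=\pi^{-1}((-1,1)^q)$. Almost every point of $A\cap U$ lies in such a set $V$. We shall prove the following for each chart.

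\medskip
\noindent{\it Claim. For almost every $m$, the number of times $|t|\leq n$ such that $m_t\in V$ and $\pi(m_t)$ is not $4R$-regular for $P$ is $o(n)$, uniformly over nonzero $P$ of degree at most $p$.}
\medskip

Assume the claim. Finitely many sets $V$ cover $A\cap U$ up to measure $\eta/8$. By Birkhoff's theorem, one of them contains $m_t$ for at least $cn$ of the times in the hypothesis. Write $g$ in that chart. Treating the real and imaginary parts of its Taylor coefficients separately, we may assume that they are real. The Taylor polynomial $P$ of degree $p$ is within $2^{-p}$ of $g$ on the polydisc of radius $2$.

If $P\neq0$, the claim gives a $4R$-regular point $w=\pi(m_t)$ with $|P(w)|\leq2^{1-p}$. Taylor's formula then gives $|g|\leq C2^{-p}$ on the polydisc of radius $1/(4R)$ about $w$. If $P=0$, this holds with $w=0$. The three circles theorem, with radii $1/(4R)$, $2$, $3$ about $w$, yields $|g|\leq\exp(-cp/k^2)$ on the unit polydisc. Since $p/k^2\gg n^{1/q-\delta}$, the theorem follows from (C3).

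\medskip
\noindent{\it Step 2. Reduction to a finite list.} Suppose that $w$ is $R'$-regular and $\|w'-w\|_\infty\leq1/(4qR')$. Taylor's formula gives
\[
|\partial^\alpha P(w')|\leq e^{1/4}R'^{|\alpha|}|P(w)|,\qquad|P(w')|\geq(2-e^{1/4})|P(w)|,
\]
so $w'$ is $2R'$-regular.

Take a grid of mesh at most $1/(8qR)$ in $[-1,1]^q$ with $O(R^q)$ points. The set of $2R$-regular grid points is determined by the signs of the linear forms $P\mapsto(2R)^{|\alpha|}P(w)\pm\partial^\alpha P(w)$. A family of $J$ linear forms on $\R^N$ has at most $(2J+1)^N$ sign patterns. Choosing one nonzero polynomial for each pattern, we get a list $\mathcal P_n$ with
\[
\log\#\mathcal P_n\leq Cp^qk^2 .
\]
If $w\in(-1,1)^q$ is $R$-regular for the representative of $P$, then the nearest grid point is $2R$-regular for both polynomials, and $w$ is $4R$-regular for $P$. It therefore suffices to prove the claim for $P\in\mathcal P_n$, with $R$ in place of $4R$.

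We shall apply Lemma~\ref{mart} with $l\leq2k^3$ and $s=C'p^qk^2$, for a large $C'$. Then $ls=o(n)$. By the Borel--Cantelli lemma, almost surely its conclusion holds for all large $n$ and all $P\in\mathcal P_n$ at once.

Normalize each $P\in\mathcal P_n$ by $\max_\alpha|\partial^\alpha P(0)|=1$. All derivatives of $P$ are then bounded by $e^{4q}$ on the polydisc of radius $4$, and $\max_\alpha|\partial^\alpha P(w)|\geq e^{-q}$ on $[-1,1]^q$.

\medskip
\noindent{\it Step 3. The stable and unstable directions.} Fix a small $\varepsilon>0$. For each atom $a\subset\Gamma$ that meets $V$ and each derivative $Q=\partial^\beta P$, consider $f=Q\circ\pi\circ\Theta_a$. If $\sup_{B_{1/4}}|f|\leq R^{-2p}$, then $\|\nabla f\|\leq CR^{-2p}$ on $B_{1/10}$. Otherwise $N(\log|f|)\leq Cpk^2$, and we apply Proposition~\ref{leaf}. Let $Z^u$ be the union of the resulting sets $Z$. Taking $D$ large gives $\mu(Z^u\mid\xi)\leq1/n$. By Lemma~\ref{mart}, the orbit visits $Z^u$ only $o(n)$ times, uniformly in $P\in\mathcal P_n$. The same argument for $\phi^{-1}$ gives sets $G^s$ and $Z^s$.

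Choose $G\subset G^u\cap G^s$, with $\mu(G)>1-3\varepsilon$, on which the projections onto the unstable, stable, and (in case (F)) flow directions are bounded. Let $x\in(G\cap V)\setminus(Z^u\cup Z^s)$ and $w=\pi(x)$. Every derivative $Q$ of $P$ satisfies
\begin{equation}\label{grad}
\|\nabla Q(w)\|\leq C\big(e^{\Lambda k}|Q(w)|+R^{-2p}+|\partial_qQ(w)|\big),
\end{equation}
where the last term is absent in case (D).

\medskip
\noindent{\it Step 4. The dominant derivative.} Put $r=\sqrt R$, $R_\alpha=R^{\alpha_1+\dots+\alpha_{q-1}}r^{\alpha_q}$, and
\[
\sigma=\max_\alpha|\partial^\alpha P(w)|/R_\alpha\geq e^{-q}R^{-p}.
\]
Suppose that the maximum is attained at $\alpha=\beta+e_i$ with $i<q$. Then \eqref{grad} for $Q=\partial^\beta P$ gives $R\sigma\leq C(e^{\Lambda k}\sigma+R^{-2p}+r\sigma)$, which is false for large $n$. In case (D), $i=q$ is excluded too, since it gives $r\sigma\leq C(e^{\Lambda k}\sigma+R^{-2p})$. So $\sigma=|P(w)|$ and $w$ is $R$-regular. The orbit spends a fraction at most $3\varepsilon+o(1)$ of its time outside $G$, and $\varepsilon$ is arbitrary. This proves the claim in case (D).

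In case (F), suppose that $w$ is not $R$-regular. Then $|\partial_q^jP(w)|=r^j\sigma$ for some $j\geq1$. For real $w'$ with $\|w'-w\|\leq CR^{-2}$, Taylor's formula gives
\[
|\partial_q^jP(w')|\geq r^j\sigma/2,\qquad|P(w')|\leq2\sigma .
\]
A polynomial $F$ of degree at most $p$ with no zero in the closed complex disc of radius $\varrho$ satisfies $|F^{(j)}(0)|<(p/\varrho)^j|F(0)|$. Hence $h\mapsto P(w'+he_q)$ is nonconstant and has a complex zero with $|h|\leq4p/r$. Call $\pi^{-1}(w')$ {\it critical} when $w'\in(-2,2)^q$ has this property. Let $Y$ be the set of points of $V$ whose real $R^{-2}$-neighborhood consists of critical points. We have shown that $x\in Y$, and it remains to count the visits to $Y$.

\medskip
\noindent{\it Step 5. The flow direction.} For a box $\Delta$ as in (P3), let $\gamma_n(m,\tau)$ be the $\lambda$-measure of the set of $\zeta$ such that
\[
|\theta(m_t,\zeta)-\theta(m_{t'},\zeta)|\leq n^{-6}\quad\text{for some }t\neq t'\text{ in }[-n,n]\text{ with }m_t,m_{t'}\in\widehat\Delta .
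\]
Since $\theta$ increases at unit speed along the flow, the times $s$ with $|\theta(\varphi^sm,\zeta)-\theta(m,\zeta)|\leq n^{-6}$ have measure at most $Cn^{-6}$ in each unit interval. Substitute $s=(t'-t)\tau$ and use the invariance of $\mu$. This gives $\iint\gamma_n\,d\mu\,d\tau\leq Cn^{-4}$ over any compact interval of $\tau>0$. Hence, for almost every $\tau$, we have $n\gamma_n\to0$ almost surely, for all boxes. The remaining $\tau$ are those excluded in Definition~\ref{nondeg}.

Choose finitely many boxes that cover measure more than $1-\varepsilon$. Then choose $\xi$ and $\Gamma$ afresh, so that atoms in $\Gamma$ which meet one of these boxes lie in one of its unstable discs. For each box, let $\Delta'$ be the part of $\Delta\cap\Gamma$ where the density of the conditional measure is at most $C$. By martingale convergence there is $\Delta''\subset\Delta'$ on which $\mu(\Delta'\mid\phi^{-j}\xi)\geq1/2$ for all $j\geq j_0$. We arrange that the sets $\Delta''$ cover measure more than $1-2\varepsilon$.

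Put $l=k^3$ and
\[
E=\{x\in\Delta':\operatorname{dist}(\phi^lx,Y)\leq R^{-2}/2\},\qquad Z=\{\mu(E\mid\phi^{-2l}\xi)\geq1/2\}.
\]
Suppose that $x\in\Delta''$, $\phi^lx\in Y$, and $\phi^{2l}x\in\Gamma$. By (P1), $\phi^l$ maps the atom of $\phi^{-2l}\xi$ at $x$ to a set of diameter at most $e^{-\chi l}\ll R^{-2}$. All points of $\Delta'$ in that atom thus belong to $E$, and so $x\in Z$.

If $[x,\zeta]\in E$, then $\phi^l[x,\zeta]$ is within $Ce^{-cl}\ll R^{-2}$ of $\varphi^{l\tau+\theta(x,\zeta)}\zeta$, which is therefore critical. An orbit segment of bounded duration crosses the chart a bounded number of times. Hence the set $I(\zeta)$ of $\theta\in[-1,1]$ for which $\varphi^{l\tau+\theta}\zeta$ is critical is covered by $Cp$ intervals of length $Cp/r\leq n^{-6}$. Using $\mu(Z\mid\xi)\leq2\mu(E\mid\xi)$ and (P3),
\[
\sum_{|t|\leq n}\mu(Z\mid\xi)(m_t)\leq C\int\#\{|t|\leq n:m_t\in\widehat\Delta,\ \theta(m_t,\zeta)\in I(\zeta)\}\,d\lambda(\zeta)\leq Cp+Cn\gamma_n .
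\]
This bound does not depend on $P$. By Lemma~\ref{mart}, the orbit visits $Z$ only $o(n)$ times, uniformly in $P\in\mathcal P_n$. It therefore visits $Y$ at most $6\varepsilon n+o(n)$ times. This proves the claim in case (F). \quad$\blacksquare$

\subsection{The iterated multistep forecasting scheme}

The data are ${\bf y}_{-n},\dots,{\bf y}_0$. The reservoir is the linear delay line with states ${\bf x}_t=({\bf y}_{t-1},\dots,{\bf y}_{t-L})=S(m_{t-1})$, and the training times are $-n+L\leq t\leq0$. As in \cite{GLO}, a readout $h_n$ produces forecasts in closed loop:
\[
\widetilde{\bf y}_t=h_n(\widetilde{\bf y}_{t-1},\dots,\widetilde{\bf y}_{t-L})\quad(t\geq1),\qquad\widetilde{\bf y}_t={\bf y}_t\quad(t\leq0).
\]
Call a sequence of readouts {\it admissible} if they extend holomorphically to a fixed complex neighborhood of $S(A)$, are bounded there by $\exp(n^{o(1)})$, and satisfy $\|h_n({\bf x}_t)-{\bf y}_t\|\leq\exp(-n^{1/q})$ at all training times when $n$ is large.

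The {\it ridge readout} with parameter $\rho>0$ is the polynomial map of degree at most $n$ that minimizes
\begin{equation}\label{ridge}
\sum_t\|h({\bf x}_t)-{\bf y}_t\|^2+e^{-n^{2/3}}\sum_t\sum_\alpha\rho^{2|\alpha|}\Big\|\frac{\partial^\alpha h({\bf x}_t)}{\alpha!}\Big\|^2,
\end{equation}
where $t$ runs over the training times. This is the architecture of \cite{NGRC} with a penalty on derivatives. It uses no knowledge of $q$.

\paragraph{The main result.}

\begin{theorem}\label{main}
Suppose that the system is nondegenerate, and let $\delta>0$.
\begin{description}
\item[(i)] Assume {\rm(O1)}. For $\mu$-almost every $m$, every admissible sequence of readouts satisfies, for all large $n$,
\[
\|\widetilde{\bf y}_t-{\bf y}_t\|\leq\exp(-n^{1/q-\delta})\qquad\text{for }1\leq t\leq n^{1/q-\delta}.
\]
The ridge readouts are almost surely admissible when $\rho$ is small enough.
\item[(ii)] Assume {\rm(O2)}, and let $U\subset\C^q$ be a ball about the origin that contains $A$. There is $\eta_0>0$ such that, for all $m$ in a set whose measure tends to $1$ as $n\to\infty$, there is a polynomial map $g:\R^q\to\R^q$ with $\sup_U\|g\|\leq\exp(-n^{1/q})$ and the following property. The observations ${\bf y}'_t$ of the orbit of $\phi+g$ that starts at $m_{-n}$ at time $-n$ satisfy
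\[
{\bf y}'_t={\bf y}_t\ \text{ for }-n\leq t\leq0,\qquad\|{\bf y}'_T-{\bf y}_T\|>2\eta_0\ \text{ for some }T\leq n^{1/q+\delta}.
\]
Hence every forecast made from the data errs by more than $\eta_0$ at time $T$ for one of the two systems.
\end{description}
\end{theorem}

\begin{remark}\normalfont
Part (ii) is a local worst-case bound. It applies even to a forecaster who sees the full states and knows $\phi$ to within $\exp(-n^{1/q})$ on $U$. It does not apply to one who knows a finite-parameter model for $\phi$. In case (F), the map $\phi+g$ need not be the time-$\tau$ map of a flow.
\end{remark}

\begin{remark}\normalfont
The theorem isolates the cost of not knowing the dynamics, so the data are taken to be exact. Some growing precision is unavoidable: even with $\phi$ known, a horizon $T$ requires on the order of $T$ digits of the present state. Nothing is claimed for a fixed noise level.
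\end{remark}

\begin{remark}\normalfont
The set $K$ in Theorem~\ref{zero} need not meet the attractor. If the full state is observed, and $\phi$ and the $h_n$ obey the analytic bound on a large ball, then $h_n\to\phi$ on its compact subsets at the rate $\exp(-n^{1/q-o(1)})$. The proxy is then accurate in regions that the orbit never visits.
\end{remark}

\noindent{\bf Proof of the theorem. (i)} Take $\delta<1/q$. The map $(h_n-H)\circ S$ is holomorphic on the complex $c$-neighborhood of $A$ and is bounded there by some $b_n=\exp(n^{o(1)})\geq1$. This neighborhood has finitely many components. Each has positive measure, so it contains a positive proportion of the training points. Apply Theorem~\ref{zero} on each component to the coordinates of $(h_n-H)\circ S/b_n$. For large $n$ we get
\[
\varepsilon_n:=\sup_A\|h_n\circ S-\omega\circ\phi\|\leq\exp(-n^{1/q-\delta/2}).
\]
By Cauchy's estimate, $h_n$ is $Cb_n$-Lipschitz on balls of a fixed radius about the points of $S(A)$. Thus $e_t=\max_{s\leq t}\|\widetilde{\bf y}_s-{\bf y}_s\|$ satisfies
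\begin{equation}\label{rec}
e_{t+1}\leq Cb_ne_t+\varepsilon_n,\qquad e_0=0,
\end{equation}
as long as $e_t\leq c$. By induction, $e_t\leq\varepsilon_n\exp(tn^{o(1)})$ for $t\leq n^{1/q-\delta}$, which gives the stated bound.

For the ridge readouts, (C4) provides a real polynomial map of degree $n$ within $Ce^{-cn}$ of $H$ on a fixed complex neighborhood of $S(A)$. Let $\rho$ be so small that this neighborhood contains the closed polydiscs of radius $\rho$ about $S(A)$. By Parseval's identity, this polynomial gives \eqref{ridge} a value at most $Cne^{-n^{2/3}}$. The minimizer therefore has residuals at most $C\sqrt n\,e^{-n^{2/3}/2}\leq\exp(-n^{1/q})$, and $\|\partial^\alpha h_n({\bf x}_t)\|/\alpha!\leq C\sqrt n\,\rho^{-|\alpha|}$. So it is bounded by $C\sqrt n$ on the polydiscs of radius $\rho/2$ about the training states. The backward orbit is almost surely dense in $A$, so these polydiscs eventually cover the $\rho/4$-neighborhood of $S(A)$.

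\medskip
\noindent{\bf (ii)} Assume that $\delta$ is small and put $\gamma=\delta/(5q)$. Let $\Omega_n$ be the set of $m$ for which some real polynomial $g_0$ satisfies
\begin{equation}\label{peak}
\sup_U|g_0|\leq1,\qquad g_0(m_t)=0\ \text{ for }0<|t|\leq n,\qquad|g_0(m)|\geq\exp(-n^{1/q+3q\gamma}).
\end{equation}
We first show that $\mu(\Omega_n)\to1$. As in Castelnuovo's argument for points in uniform position, $g_0$ will be a product of polynomials that vanish on smaller groups of points.

Let $p=\lfloor n^{1/q-2\gamma}\rfloor$, let $N+1$ be the dimension of the space of polynomials of degree at most $p$, and put $\varrho=N/(4n+1)\geq cn^{-2q\gamma}$. For each set $I$ of $N$ times in $[-2n,2n]$, choose a real polynomial $P_I$ of degree at most $p$, with $\sup_U|P_I|=1$, that vanishes at $m_t$ for $t\in I$. Its supremum on the concentric ball of half the radius is at least $2^{-p}$. Apply Theorem~\ref{zero} with $2n$ and $\gamma$. Almost surely, and uniformly in $I$,
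\begin{equation}\label{large}
|P_I(m_t)|>\exp(-(2n)^{1/q})
\end{equation}
for all but $o(n)$ times $|t|\leq2n$. Consequently, for all but $o(n)$ times $t$, \eqref{large} holds for at least half of the sets $I$.

Fix such a time $t$ with $|t|\leq n$. Let $X$ be a set of more than $8/\varrho$ times in $[-2n,2n]$. For a uniformly random $I$, the variable $\#(I\cap X)$ has mean $\varrho\#X$ and no larger variance. By Chebyshev's inequality, it is at least half its mean with probability greater than $1/2$. So some $I$ satisfies \eqref{large} and covers a fraction $\varrho/2$ of $X$. Repeating this, we cover all but $8/\varrho$ times with at most $C\varrho^{-1}\log n$ sets $I$ that satisfy \eqref{large}.

Multiply the corresponding $P_I$. For each uncovered time $s\neq t$, multiply also by $c\sum_i(x_i-(m_s)_i)^2$, with $c$ chosen so that this factor is bounded by $1$ on $U$. A Lipschitz map with positive entropy has positive lower recurrence rate almost everywhere \cite[Section 3]{Saussol}. Applied to $\phi$ and $\phi^{-1}$, this gives $\|\phi^jx-x\|\geq c(x)|j|^{-C(x)}$ for almost every $x$ and all $j\neq0$. After discarding another $o(n)$ times $t$, each quadratic factor is thus at least $\exp(-\log^2n)$ at $m_t$. The product satisfies \eqref{peak} at $m_t$. So, almost surely, the proportion of $|t|\leq n$ with $m_t\in\Omega_n$ tends to $1$. Integration gives $\mu(\Omega_n)\to1$.

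Next, fix $\rho_0,\Lambda_0>0$ such that the closed real $2\rho_0$-balls about the points of $A$ lie in $M\cap U$ and $\phi$ is $e^{\Lambda_0}$-Lipschitz on each of them. By (O2) and the unstable manifold theorem, there are $\eta_0,\chi_0>0$ and a set $B$ of positive measure such that each $x\in B$ has a companion $x'$ with
\[
\|\omega(x')-\omega(x)\|\geq3\eta_0,\qquad\|\phi^{-j}x'-\phi^{-j}x\|\leq\rho_0e^{-\chi_0j}\quad(j\geq0).
\]
By Birkhoff's theorem, with probability tending to $1$ we have $m\in\Omega_n$ and $m_T\in B$ for some $T$ between $n^{1/q+4q\gamma}$ and $2n^{1/q+4q\gamma}$. For large $n$, $T\leq n^{1/q+\delta}\leq n$. Let $x'$ be the companion of $m_T$ and put $u_t=\phi^{t-T}x'$. Fix an integer $J\geq(\Lambda_0+1)/\chi_0$ and set
\[
g=(u_1-m_1)\,\big(g_0/g_0(m)\big)^J.
\]
For large $n$, \eqref{peak} gives $\|g\|\leq e^{-\chi_0T/2}|g_0|^J$ on $U$, which implies the required bound on $g$.

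The map $\phi+g$ sends $m_t$ to $m_{t+1}$ for $-n\leq t<0$, and sends $m_0$ to $u_1$. It is $e^{\Lambda_0+1}$-Lipschitz on the balls above. For $1\leq t\leq T$ we have $g_0(m_t)=0$, so $|g_0(u_t)|\leq Ce^{-\chi_0(T-t)}$ and
\[
\|g(u_t)\|\leq Ce^{-\chi_0T/2}e^{-(\Lambda_0+1)(T-t)}.
\]
By induction, the orbit $m'_t$ of $\phi+g$ satisfies
\[
\|m'_t-u_t\|\leq\sum_{s=1}^{t-1}e^{(\Lambda_0+1)(t-1-s)}\|g(u_s)\|\leq CTe^{-\chi_0T/2}\qquad(1\leq t\leq T).
\]
The right side tends to $0$ and $u_T=x'$. Hence $\|\omega(m'_T)-\omega(m_T)\|>2\eta_0$. \quad$\blacksquare$

\subsection{Arbitrary ergodic measures}

A polynomial horizon persists without Definition~\ref{nondeg}, with an exponent that we do not claim to be optimal.

\begin{proposition}
Assume {\rm(O1)}, and let $\mu$ be any compactly supported ergodic measure. Then part {\rm(i)} of Theorem~\ref{main} holds with $1/(q+1)-\delta$ in place of $1/q-\delta$.
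\end{proposition}

\noindent{\bf Proof.} We use a determinant argument from sequential regression \cite{LW}. Let $n_0$ be the largest power of $2$ below $n/2$, and put $p=\lfloor n_0^{1/(q+1)-\delta/4}\rfloor$. Partition $A$ into finitely many small cells. Let $w(x)\in\R^N$, with $N\leq Cp^q$, list the rescaled monomials of degree at most $p$ centered in the cell of $x$, using separate coordinates for separate cells. For a suitable scaling, $\|w\|\leq C$ and each coordinate $g$ of $(h_n-H)\circ S/(Cb_n)$ satisfies $|g-\langle u,w\rangle|\leq e^{-2p}$ on $A$, for some $u$ with $\|u\|\leq1$.

Call $x$ {\it new} relative to a finite sequence $X$ if some $u$ with $\|u\|\leq1$ satisfies $\sum_{x'\in X}\langle u,w(x')\rangle^2\leq e^{-3p}$ and $|\langle u,w(x)\rangle|>e^{-p}$. Put $\Sigma=e^{-3p}\mathbb I+\sum_{x'\in X}w(x')w(x')^\top$. If $x$ is new, the Cauchy--Schwarz inequality gives $w(x)^\top\Sigma^{-1}w(x)\geq e^p/2$. Adding $x$ to $X$ then multiplies $\det\Sigma$ by at least $e^p/2$. When $X$ has at most $n_0$ terms, $e^{-3pN}\leq\det\Sigma\leq(Cn_0)^N$.

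Hence, among $\lfloor n_0/p\rfloor$ consecutive orbit blocks of length $p$, at most $CN$ contain a point that is new relative to the earlier blocks. By stationarity, the probability that one of $m_0,\dots,m_{p-1}$ is new relative to $m_{-n_0},\dots,m_{-1}$ is at most $Cp^{q+1}/n_0$. This is summable over powers of $2$. So, almost surely, $|g(m_t)|\leq2e^{-p}$ for $0\leq t<p$ and all large $n$. The recursion \eqref{rec} uses the one-step error only at these points, and the result follows as before. \quad$\blacksquare$

\section{Illustration}\label{examples}

\paragraph{Maps of the plane.} Let $q=2$ and let $\mu$ have positive entropy. By Ruelle's inequality, $\mu$ has one positive and one negative exponent. Both invariant manifolds are curves, so the system is nondegenerate and the horizon is $n^{1/2+o(1)}$. This includes the SRB measures of H\'enon attractors \cite{BY}.

\paragraph{The Lorenz system.} At the classical parameters, the Lorenz attractor carries an ergodic hyperbolic SRB measure with one-dimensional stable and unstable manifolds \cite{Tucker,APPV}. Case (F) applies. For almost every sampling step, with the full state or any delay embedding observed, the horizon is $n^{1/3+o(1)}$.

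\paragraph{Thin sets in high dimension.} Take a product of $j$ affine planar horseshoes with Bernoulli measures. The conditional measures are products of nonatomic measures, so they give no mass to proper analytic sets, by Fubini's theorem. The horizon is $n^{1/(2j)+o(1)}$, although the Hausdorff dimension of $A$ can be as small as we like.

\section{Conclusions}

For nondegenerate analytic chaos, a forecast of length $T$ requires $T^{q+o(1)}$ exact observations, and that many suffice for a reservoir trained by ridge regression. Both statements follow from one fact: a typical chaotic orbit constrains analytic functions almost as strongly as the same number of points spread over an open set.

Three questions remain open. The first is whether the factor $n^{o(1)}$ can be replaced by a constant. The second is whether the upper bound persists for sampled flows when the competing system must also be a flow. The third is the exact exponent when the conditional measures lie in proper analytic subsets, as they do when the attractor lies in an invariant analytic submanifold of smaller dimension.

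\begin{thebibliography}{99}\small
\bibitem{APPV} V. Ara\'ujo, M. J. Pacifico, E. R. Pujals, and M. Viana. Singular-hyperbolic attractors are chaotic. {\it Trans. Amer. Math. Soc.} 361, 2009.
\bibitem{BP} L. Barreira and Ya. Pesin. {\it Nonuniform Hyperbolicity}. Cambridge University Press, 2007.
\bibitem{BY} M. Benedicks and L.-S. Young. Sinai--Bowen--Ruelle measures for certain H\'enon maps. {\it Invent. Math.} 112, 1993.
\bibitem{BD} T. Berry and S. Das. Learning theory for dynamical systems. {\it SIAM J. Appl. Dyn. Syst.} 22, 2023.
\bibitem{BB} A. Brudnyi and Yu. Brudnyi. Remez type inequalities and Morrey--Campanato spaces on Ahlfors regular sets. {\it Contemp. Math.} 445, 2007.
\bibitem{FS} J. D. Farmer and J. J. Sidorowich. Predicting chaotic time series. {\it Phys. Rev. Lett.} 59, 1987.
\bibitem{NGRC} D. J. Gauthier, E. Bollt, A. Griffith, and W. A. S. Barbosa. Next generation reservoir computing. {\it Nat. Commun.} 12, 2021.
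\bibitem{GLO} L. Grigoryeva, J. Louw, and J.-P. Ortega. Forecasting causal dynamics with universal reservoirs. arXiv:2405.02536.
\bibitem{Hor} L. H\"ormander. {\it Notions of Convexity}. Birkh\"auser, 1994.
\bibitem{JH} H. Jaeger and H. Haas. Harnessing nonlinearity: predicting chaotic systems and saving energy in wireless communication. {\it Science} 304, 2004.
\bibitem{LW} T. L. Lai and C. Z. Wei. Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. {\it Ann. Statist.} 10, 1982.
\bibitem{LS} F. Ledrappier and J.-M. Strelcyn. A proof of the estimation from below in Pesin's entropy formula. {\it Ergodic Theory Dynam. Systems} 2, 1982.
\bibitem{LY} F. Ledrappier and L.-S. Young. The metric entropy of diffeomorphisms, I and II. {\it Ann. of Math.} 122, 1985.
\bibitem{LM} A. Logunov and E. Malinnikova. Quantitative propagation of smallness for solutions of elliptic equations. {\it Proc. ICM}, 2018.
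\bibitem{MW} D. W. Masser and G. W\"ustholz. Zero estimates on group varieties I. {\it Invent. Math.} 64, 1981.
\bibitem{Pathak} J. Pathak, Z. Lu, B. R. Hunt, M. Girvan, and E. Ott. Using machine learning to replicate chaotic attractors and calculate Lyapunov exponents from data. {\it Chaos} 27, 2017.
\bibitem{SYC} T. Sauer, J. A. Yorke, and M. Casdagli. Embedology. {\it J. Stat. Phys.} 65, 1991.
\bibitem{Saussol} B. Saussol. Recurrence rate in rapidly mixing dynamical systems. {\it Discrete Contin. Dyn. Syst.} 15, 2006.
\bibitem{SB} C. Sch\"otz and N. Boers. Machine-precision prediction of low-dimensional chaotic systems from noise-free data. arXiv:2507.09652.
\bibitem{Shum} Z. Shumaylov et al. When is a system discoverable from data? Discovery requires chaos. arXiv preprint, 2025.
\bibitem{Siciak} J. Siciak. On some extremal functions and their applications in the theory of analytic functions of several complex variables. {\it Trans. Amer. Math. Soc.} 105, 1962.
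\bibitem{Siu} Y.-T. Siu. Analyticity of sets associated to Lelong numbers and the extension of closed positive currents. {\it Invent. Math.} 27, 1974.
\bibitem{Takens} F. Takens. Detecting strange attractors in turbulence. {\it Lecture Notes in Math.} 898, 1981.
\bibitem{Tucker} W. Tucker. A rigorous ODE solver and Smale's 14th problem. {\it Found. Comput. Math.} 2, 2002.
\bibitem{VLS} D. Viswanath, X. Liang, and K. Serkh. Metric entropy and the optimal prediction of chaotic signals. {\it SIAM J. Appl. Dyn. Syst.} 12, 2013.
\bibitem{ZG} Y. Zhang and W. Gilpin. Context parroting: a simple but tough-to-beat baseline for foundation models in scientific machine learning. arXiv:2505.11349.
\end{thebibliography}

\end{document}
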